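# Minimal free resolutions of generalised triangle groups beyond Farey words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carroll, Csizmadia and Schillewaert constructed free resolutions for $T=\langle f,g\mid f^l=g^m=W^n=1\rangle$ and $G=\langle f,g\mid f^l=g^m=W^n\rangle$ when $W$ is a Farey word whose 3-orbifold has no spherical vertex. We extend their theorems to two classes of words, in any number of generators, which together contain all of theirs. The first class consists of all words that are not proper powers and whose letters have orders $p$ with $2/p+1/n\le1$. The main step is an identity theorem that includes the exponent $n=2$. For two generators we also prove that both resolutions have the least possible rank in every degree, answering a question of those authors.

## 1. Introduction

Fix integers $k\ge2$ and $l_1,\dots,l_k,n\ge2$. Put $A_j=\langle f_j\mid f_j^{l_j}\rangle$ and $\Pi=A_1*\dots*A_k$. Let
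$$W=f_{j_1}^{a_1}\cdots f_{j_L}^{a_L},\qquad L\ge2,\quad j_i\ne j_{i+1},\quad l_{j_i}\nmid a_i,$$
with indices $i$ taken modulo $L$. The elements $x_i=f_{j_i}^{a_i}\in A_{j_i}$ are the *letters* of $W$. We assume that $W$ is not a proper power in $\Pi$, and write $\sigma_j$ for the exponent sum of $f_j$. Define
$$T=\langle f_1,\dots,f_k\mid f_1^{l_1}=\dots=f_k^{l_k}=W^n=1\rangle,$$
$$G=\langle f_1,\dots,f_k\mid f_1^{l_1}=\dots=f_k^{l_k}=W^n\rangle.$$
The element $c=W^n$ is central in $G$, and $T=G/\langle c\rangle$. For $k=2$, $T$ is a generalised triangle group, and we also write $f,g,l,m$ for $f_1,f_2,l_1,l_2$.

The presentation of $T$ has the *identity property* if its relation module is
$$\mathbb Z[T/\langle f_1\rangle]\oplus\dots\oplus\mathbb Z[T/\langle f_k\rangle]\oplus\mathbb Z[T/\langle W\rangle],$$
with the $k+1$ relators as the standard generators.

### Previous results

Resolutions were found by Strebel [20] for $W=fg$, and by Ellis and Williams [11] for the commutator. The best previous result is due to Carroll, Csizmadia and Schillewaert [4]. It concerns the Farey words, in which $f$ and $g$ alternate with exponents $(-1)^{\lfloor ir/s\rfloor}$, $1\le i\le2s$, for coprime $0<r<s$. They assume that

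- $s$ is even, $2/l+1/n\le1$ and $2/m+1/n\le1$; or
- $s$ is odd and $1/l+1/m+1/n\le1$.

Using the orbifold theorem, they prove the identity property. They obtain resolutions of ranks $1,2,2,1$ for $G$ and $1,2,3,3,\dots$ for $T$, and compute the integral homology and cohomology. They leave open whether stable rank two is possible for $T$ when $\gcd(l,m,n)=1$ [4, Remark 10.1].

For general words, the identity property is known for $n\ge4$ apart from exceptional relators (Howie [15]), and for $n\ge3$ when no letter has order two (Duncan and Howie [10]). See [7, 8, 23] for related results on special relators, and [6, 13] for orderable factors. I know of no identity theorem for general words in finite cyclic factors when $n=2$.

### New results

We consider two hypotheses.

**(H1)** The order $p$ of each letter of $W$ satisfies $2/p+1/n\le1$. That is, no letter has order $2$, and if $n=2$ then no letter has order $3$.

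**(H2)** The generator $f_k$ occurs more than once, always with exponent $\pm1$, and $\sigma_k=\pm1$. Moreover $l_k\ge3$ and $1/p+1/l_k+1/n\le1$, where $p=3$ if $l_1\cdots l_{k-1}$ is odd, and $p=2$ otherwise.

**Theorem 1.** *If (H1) or (H2) holds, then the presentation of $T$ has the identity property.*

The new cases are $n=2$ under (H1) and $n\in\{2,3\}$ under (H2). Note that (H2) allows letters of order two or three.

Modules are left modules, and matrices act on row vectors from the right. Put $W_j=\partial W/\partial f_j$ (the Fox derivative), $N_j=1+f_j+\dots+f_j^{l_j-1}$ and $N_W=1+W+\dots+W^{n-1}$. Let $\mathbf e_j$ be the standard basis vectors.

**Theorem 2.** *Assume (H1) or (H2).*

*(a) There is a free resolution*
$$\cdots\xrightarrow{\delta_4}\mathbb ZT^{k+1}\xrightarrow{\delta_3}\mathbb ZT^{k+1}\xrightarrow{\delta_2}\mathbb ZT^k\xrightarrow{\delta_1}\mathbb ZT\to\mathbb Z\to0.$$
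*Here $\delta_1$ is the column $(f_j-1)_j$. The rows of $\delta_2$ are the $N_j\mathbf e_j$ and $N_W(W_1,\dots,W_k)$. For $i\ge2$,*
$$\delta_{2i-1}=\operatorname{diag}(f_1-1,\dots,f_k-1,W-1),\qquad\delta_{2i}=\operatorname{diag}(N_1,\dots,N_k,N_W).$$

*(b) The element $c$ has infinite order, and there is a free resolution*
$$0\to\mathbb ZG\xrightarrow{d_3}\mathbb ZG^k\xrightarrow{d_2}\mathbb ZG^k\xrightarrow{d_1}\mathbb ZG\to\mathbb Z\to0.$$
*Here $d_1$ is the column $(f_j-1)_j$, the $j$th row of $d_2$ is $N_W(W_1,\dots,W_k)-N_j\mathbf e_j$, and $d_3$ is the row $(W_j(f_j-1))_j$.*

*(c) Put $C=\mathbb Z/l_1\oplus\dots\oplus\mathbb Z/l_k\oplus\mathbb Z/n$. Put $\epsilon=1$ if $\sum\sigma_j/l_j=1/n$, and $\epsilon=0$ otherwise. Starting in degree zero,*
$$H_*(T;\mathbb Z)\cong(\mathbb Z,\ T^{\rm ab},\ \mathbb Z,\ C,\ 0,\ C,\ 0,\dots),$$
$$H^*(T;\mathbb Z)\cong(\mathbb Z,\ 0,\ \mathbb Z\oplus T^{\rm ab},\ 0,\ C,\ 0,\ C,\dots),$$
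$$H_*(G;\mathbb Z)\cong(\mathbb Z,\ G^{\rm ab},\ \mathbb Z^\epsilon,\ \mathbb Z,\ 0,\dots),\qquad H^i(G;\mathbb Z)\cong H_{3-i}(G;\mathbb Z).$$

*(d) $G$ is torsion-free with $\operatorname{cd}G=3$. The group $T$ is virtually torsion-free, with $\operatorname{vcd}T=2$ and $\chi(T)=1-k+\sum1/l_j+1/n$.*

**Theorem 3.** *Assume (H1) or (H2). Suppose that $k=2$, or $\sum1/l_j+1/n<1$, or $\gcd(l_1,\dots,l_k,n)>1$. Then each resolution in Theorem 2 has, in every degree, the least rank among all resolutions of $\mathbb Z$ by finitely generated free modules.*

The following corollary contains the main theorems of [4], with the same numerical conditions. It also shows that the answer to the question of [4] is no.

**Corollary 4.** *Let $W=\prod_{i=1}^sf^{\pm1}g^{\pm1}$, with $s\ge2$ and arbitrary signs. The conclusions of Theorems 1–3 hold if either*

*(i) $W$ is not a proper power, $2/l+1/n\le1$ and $2/m+1/n\le1$; or*

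*(ii) both exponent sums are $\pm1$ and $1/l+1/m+1/n\le1$.*

These numerical conditions are sharp.

**Proposition 5.** *Let $p$ be the least prime factor of $l_1\cdots l_k$. The conclusions of Theorems 1 and 2 hold for every $W$ if and only if $2/p+1/n\le1$. If $1/l+1/m+1/n>1$, they fail for $W=fgfgf^{-1}g^{-1}$, whose exponent sums are both $1$.*

The form of the resolutions, and the manipulation proving exactness in Theorem 2(b), come from [4]. The proof of Theorem 1 uses no 3-dimensional geometry.

## 2. Spherical diagrams

We use the following theorem ([1] for $k=2$, and [12] in general): *there is a homomorphism $T\to\mathrm{PSL}_2(\mathbb C)$ under which each $f_j$ has order $l_j$ and $W$ has order $n$.* These are therefore also the orders in $T$. Since finitely generated linear groups are residually finite, $T$ has a finite quotient $Q$ preserving these orders.

Define a 2-complex $X$ with an action of $T$ as follows.

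- Its vertices are the elements $u\in T$, called *central*, and the cosets $uA_j$, said to have *type $j$*.
- There is an edge of type $j$ from $uA_j$ to $u$, for each $u$ and $j$.
- Put $w_i=x_1\cdots x_i$. For each coset $u\langle W\rangle$, attach one 2-cell along the closed path
$$uw_0,\ uw_0A_{j_1},\ uw_1,\ uw_1A_{j_2},\ \dots,\ uw_{nL}.$$

Replacing $u$ by $uW$ only changes the starting point of this path.

Let $K=\ker(\Pi\to T)$. The graph $X^{(1)}$ is the quotient of a Bass–Serre tree of $\Pi$ by the free action of $K$, so $\pi_1X^{(1)}=K$. Since $K$ is generated by conjugates of $W^n$, the complex $X$ is simply connected. We shall prove that it is contractible.

Give the corner of a 2-cell at $uw_i$, and the two sides of the cell meeting there, the *position* $i\in\mathbb Z/L$. As $W$ has order exactly $n$, each central vertex carries exactly one corner of each position. The two sides of that corner have different types. So distinct sides lying on one edge of $X$ have distinct positions.

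A *spherical diagram* is a cell structure $\Sigma$ on the oriented 2-sphere with a combinatorial map to $X$. Its faces are positive or negative according to orientation. Let $\Sigma^\circ$ be obtained by cutting a small hole in each face. Retraction to the 1-skeleton gives a homomorphism $\pi_1\Sigma^\circ\to K\le\Pi$.

**Lemma 6.** *If $X$ is not contractible, there is a spherical diagram $\Sigma$ such that:*

*(a) no embedded pair of pants in $\Sigma^\circ$ is bounded by a positive hole, a negative hole, and a curve that is trivial in $\Pi$;*

*(b) the two sides along each edge of $\Sigma$ have different positions.*

*Proof.* We have $\pi_2X=H_2X\ne0$. Every class is represented by a map $S^2\to X$ that is a characteristic map of a 2-cell on each of finitely many disjoint discs, and sends the rest into $X^{(1)}$. The class is the signed sum of those cells. Choose such a map with nonzero class and the fewest discs.

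Outside the discs, make the map transverse to the midpoints of edges. The discs and the arcs of the preimage form a graph in $S^2$. Each component of this graph is dual to a spherical diagram, and the classes of these diagrams sum to the given class. Take one with nonzero class. Its number of faces is again minimal.

Suppose (a) fails. Then $uW^nu^{-1}\cdot vW^{-n}v^{-1}=1$ in $\Pi$, where the two faces map to the cells $u\langle W\rangle$ and $v\langle W\rangle$. The centraliser of $W^n$ in $\Pi$ is $\langle W\rangle$, because $W$ is not a proper power. So the two cells coincide. Replace the disc containing the pants and the two holes by a null-homotopy in $X^{(1)}$. This preserves the homology class and removes two discs, a contradiction.

If (b) fails at an edge, its two sides map to the same side of one cell. The two faces are then mirror images, and an arc across the edge gives a pair of pants violating (a). ∎

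In Sections 3 and 4 we suppose that $\Sigma$ exists and derive a contradiction. Let $F$ be its number of faces. The attaching paths do not backtrack, so every vertex has degree $d_v\ge2$. Euler's formula gives
$$\sum_v(d_v-2)=2F-4.\tag{1}$$

## 3. Contractibility under (H1)

Ordering the positions by means of an orderable one-relator group is an idea of Duncan and Howie [9]; compare the stackings of [6, 18]. The new point is to use two different lifts of the letters to $\mathbb Q$. Together they lift every relation of length three.

Going round a vertex $v$ of degree $d$, let the $\nu$th corner have sides in positions $i_\nu,i'_\nu$, where $\nu\in\mathbb Z/d$. Thus the sides $i'_\nu$ and $i_{\nu+1}$ lie on one edge. Given a total order $\prec$ on the set $\mathbb Z/L$, call $v$ a *spiral* if $i'_\nu\prec i_{\nu+1}$ for all $\nu$, or $i'_\nu\succ i_{\nu+1}$ for all $\nu$. A central vertex has $i_\nu=i_\nu'$, so it is never a spiral.

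**Lemma 7.** *For every total order there are at least $2+(n-1)F$ spirals.*

*Proof.* By Lemma 6(b), each edge has an upper and a lower side. Call a corner *mixed* if one of its sides is upper and the other is lower.

Sides in the greatest position are upper, and sides in the least position are lower. The boundary of a face runs $n$ times through the positions, so each face has at least $2n$ mixed corners.

At a non-spiral vertex, the comparison between $i'_\nu$ and $i_{\nu+1}$ changes direction at least twice. Each change gives an unmixed corner.

If $\Sigma$ has $V$ vertices, $E$ edges and $Z$ spirals, counting corners gives $2E\ge2nF+2(V-Z)$. Now use $V-E+F=2$. ∎

Let $v$ have type $j$. Its $\nu$th corner belongs to a letter $x_i\in A_j$, and is crossed in one of two ways:

- *forwards*, with $(i_\nu,i'_\nu)=(i-1,i)$ and label $z_\nu=x_i$;
- *backwards*, with $(i_\nu,i'_\nu)=(i,i-1)$ and label $z_\nu=x_i^{-1}$.

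Successive neighbours of $v$ map to elements of $T$ that differ by these labels. Hence $z_1\cdots z_d=1$ in $A_j$.

A *lift* is a function $\lambda$ from the letters and their inverses to $\mathbb Q\setminus\{0\}$ with $\lambda(x^{-1})=-\lambda(x)$. Put $\lambda(v)=\sum_\nu\lambda(z_\nu)$.

Given a lift, choose $M\ge1$ with $M\lambda$ integer-valued. Let $\pi$ be the least period of the sequence $(j_i,\lambda(x_i))$; it divides $L$. In the free group on $y_1,\dots,y_k$ put
$$U_i=y_{j_1}^{M\lambda(x_1)}\cdots y_{j_i}^{M\lambda(x_i)}.$$
The word $U_\pi$ is cyclically reduced and is not a proper power. So the one-relator group $\Lambda=\langle y_1,\dots,y_k\mid U_\pi\rangle$ is locally indicable [2, 14], and has a right-invariant total order [3]. Let $\eta_\lambda(i)$ be the image of $U_i$ in $\Lambda$.

By Weinbaum's theorem [22], no nonempty proper subword of $U_\pi$ is trivial in $\Lambda$. Therefore
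$$\eta_\lambda(i)=\eta_\lambda(i')\iff i\equiv i'\pmod\pi.\tag{2}$$

**Lemma 8.** *Let $v$ be a non-central vertex with $\lambda(v)=0$. Suppose that $\eta_\lambda(i'_\nu)\le\eta_\lambda(i_{\nu+1})$ for all $\nu$, or that the reverse inequality holds for all $\nu$. Then all these are equalities, and $d_v$ is even.*

*Proof.* Let $v$ have type $j$. Then $\eta_\lambda(i'_\nu)=\eta_\lambda(i_\nu)y_j^{M\lambda(z_\nu)}$. In the first case, right invariance gives
$$\eta_\lambda(i_1)\,y_j^{M\lambda(v)}\le\eta_\lambda(i_1),$$
strictly if any of the assumed inequalities is strict. Since $\lambda(v)=0$, none is strict. The second case is symmetric.

By (2), $i'_\nu\equiv i_{\nu+1}\pmod\pi$. Suppose two consecutive corners, belonging to $x_a$ and $x_b$, are crossed in the same direction. Then $b\equiv a\pm1\pmod\pi$, which contradicts $j_a=j_b=j$. So the directions alternate, and $d_v$ is even. ∎

**The first lift.** Suppose no letter has order two. Let $\alpha(f_j^a)$ be the representative of $a/l_j$ modulo $1$ in $(-\frac12,\frac12)$. This lift determines the letters, and $W$ is not a proper power, so $\pi=L$. Thus $\eta_\alpha$ is injective on $\mathbb Z/L$ and defines a total order $\prec_1$.

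The number $\alpha(v)$ is an integer. Call $v$ *winding* if it is nonzero. A winding vertex has degree at least three. By Lemma 8, every $\prec_1$-spiral is winding. Hence
$$\#\{\text{winding vertices}\}\ge2+(n-1)F.\tag{3}$$
For $n\ge3$ this contradicts (1).

**The second lift.** Now let $n=2$, so that no letter has order two or three. Then
$$\beta(x)=\alpha(x)-\tfrac13\operatorname{sign}\alpha(x)$$
is also a lift. Let $\prec_2$ order the positions lexicographically by $(\eta_\beta,\eta_\alpha)$.

Suppose $v$ is a $\prec_2$-spiral with $\beta(v)=0$. By Lemma 8, $d_v$ is even and all comparisons at $v$ are decided by $\eta_\alpha$. So $v$ is also a $\prec_1$-spiral. It is therefore winding, and $d_v\ge4$.

We can now bound how often a vertex is a spiral.

- If $d_v=2$, then $\alpha(v)=\beta(v)=0$, so $v$ is a spiral for neither order.
- If $d_v=3$ and $\alpha(v)=0$, then $v$ is not a $\prec_1$-spiral.
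- If $d_v=3$ and $\alpha(v)\ne0$, then $\alpha(v)=\pm1$. All three numbers $\alpha(z_\nu)$ have that sign, since each has absolute value less than $\frac12$. Thus $\beta(v)=0$, and $v$ is not a $\prec_2$-spiral.

So every vertex is a spiral for at most $d_v-2$ of the two orders. Lemma 7 and (1) give
$$2(2+F)\le\sum_v(d_v-2)=2F-4,$$
a contradiction. Hence $X$ is contractible under (H1).

## 4. Contractibility under (H2)

Chen [5] proved the inequality below for surfaces whose remaining boundary circles represent elements of $A$. We need those circles to represent powers of $t$. The proof adapts his method. The normal form in Step 1 is Klyachko's, and the heights in Step 3 encode Klyachko's car motion [16].

**Proposition 9.** *Let $A$ be a group whose nontrivial elements have order at least $p\ge2$. Let $w\in\Gamma=A*\langle t\rangle$ have $t$-exponent sum $1$ and not be conjugate to an element of $tA$.*

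*Let $S$ be a compact connected oriented surface with a homomorphism $\rho:\pi_1S\to\Gamma$. Suppose that $F\ge1$ boundary circles represent $w^{\pm n}$ and the others represent nonzero powers of $t$, up to conjugacy. Suppose that no embedded pair of pants is bounded by a $w^n$-circle, a $w^{-n}$-circle and a curve in $\ker\rho$. Then*
$$-\chi(S)\ge(1-1/p)\,nF.$$

*Proof.* **Step 1: a normal form.** Let $H_s$ be the subgroup generated by the $t^{-i}At^i$ for $0\le i\le s$. It is their free product. Put $H_{-1}=1$. Consider expressions for conjugates of $w$ of the form
$$t\,(h_1t^{-1}h_2t)\cdots(h_{2r-1}t^{-1}h_{2r}t)\,h_0,\qquad h_i\in H_s.\tag{4}$$
For large $s$ there is one with $r=0$. Choose $s\ge0$ minimal, and then $r$ minimal. Replace $w$ by this conjugate.

If $r=0$, then $s\ge1$ by hypothesis. But $H_s=\langle H_{s-1},t^{-1}H_{s-1}t\rangle$, so $s$ was not minimal. Thus $r\ge1$.

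Put $H=H_s$, $P=H_{s-1}$ and $P'=t^{-1}Pt$. Then $\Gamma$ is the HNN extension of $H$ with associated subgroups $P$ and $P'$, and both are free factors of $H$. For $1\le i\le r$ we have $h_{2i}\notin P$ and $h_{2i-1}\notin P'$. Otherwise a pair of letters $t,t^{-1}$ could be absorbed into $H$, reducing $r$.

**Step 2: cutting the surface.** Realise $\rho$ by a map to the graph of spaces $Y_H\cup(Y_P\times[0,1])$ of this HNN extension. Arrange that each boundary circle spells $w^{\pm n}$, with $w$ written as in (4), or a power of $t$. Make the map transverse to $Y_P\times\{\frac12\}$.

The arcs of the preimage pair each letter $t$ on $\partial S$ with a letter $t^{-1}$. Cut along these $E$ arcs, ignoring closed curves. If $V$ of the pieces are discs, then
$$-\chi(S)\ge E-V.$$

The oriented boundary of a piece alternates between *corners*, which are segments of $\partial S$ between consecutive letters $t^{\pm1}$, and *traversals* of arcs. Each arc is traversed once in each direction. The corners have the following types:

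- $h_i$ on $w^n$-circles, and $\bar h_i$ (reading $h_i^{-1}$) on $w^{-n}$-circles;
- $e$ on positive powers of $t$, and $\bar e$ on negative powers.

The types $h_0,e$ lie between two letters $t$. The types $\bar h_0,\bar e$ lie between two letters $t^{-1}$. Every other corner, and every arc, has one end of each sign. So in each disc
$$\#h_0+\#e=\#\bar h_0+\#\bar e.\tag{5}$$

Call a disc *pure* if all its corners have type $h_i$ or $\bar h_i$ for a single $i\ne0$. Let $V_0$ be the number of pure discs.

*Claim. A pure disc has at least $p$ consecutive corners of the same type.*

Suppose $i$ is even; for odd $i$ use $P'$ in place of $P$. The disc gives a relation
$$h_i^{\epsilon_1}z_1\cdots h_i^{\epsilon_d}z_d=1,\qquad\epsilon_\nu=\pm1,\quad z_\nu\in P.$$
If $\epsilon_\nu\ne\epsilon_{\nu+1}$, then $z_\nu\ne1$. Otherwise the arc would join corresponding points of a $w^n$-circle and a $w^{-n}$-circle with trivial label, giving a forbidden pair of pants.

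Write $H=P*A'$ and $h_i=aha'$, where $a,a'\in P$ and the normal form of $h$ begins and ends in $A'$. Every nontrivial power of $h$ also begins and ends in $A'$. To see this, write $h=uzu^{-1}$ in normal form with $u$ as long as possible. Hence $\langle P,h\rangle=P*\langle h\rangle$.

The relation becomes $h^{\epsilon_1}z'_1\cdots h^{\epsilon_d}z'_d=1$ with $z'_\nu\in P$. At each change of sign, $z'_\nu$ is conjugate to $z_\nu$ and so is nontrivial. Therefore some block of cyclically consecutive equal powers $h^{\pm1}$ has trivial product. Since $h$ has order at least $p$, the claim follows.

**Step 3: the first count.** Assign heights to the letters $t^{\pm1}$ on $\partial S$.

- In each copy of $w$, in reading order: $*,1,2,\dots,2r$.
- In each copy of $w^{-1}$, in reading order: the integers from $2r-1$ to $4r-3$, then $*$, then $1$.
- On the other circles, $t$ has height $2r$ and $t^{-1}$ has height $1$.

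A starred letter has height $4r-2$. Letters $t$ have even height, and letters $t^{-1}$ have odd height at most $4r-3$. The corners behave as follows.

| Corner | Starts at | Ends at |
|---|---|---|
| $h_1,\ \bar h_1$ | $*$ | $1$ |
| $h_i\ (2\le i\le2r)$ | $i-1$ | $i$ |
| $\bar h_i\ (2\le i\le2r)$ | $4r-1-i$ | $4r-i$ |
| $h_0$ | $2r$ | $4r-2$ |
| $e$ | $2r$ | $2r$ |
| $\bar h_0$ | $1$ | $2r-1$ |
| $\bar e$ | $1$ | $1$ |

There are $E$ ascending traversals, and exactly $nF$ of them end at starred letters. We show that a disc containing none of the other $E-nF$ is pure.

Suppose such a disc has a corner $h_1$ or $\bar h_1$. The next traversal starts at height $1$, so it ascends and must end at a starred letter. The next corner is then again $h_1$ or $\bar h_1$. Continuing, we see that the disc is pure.

Otherwise all its traversals descend. If a corner ends at height at most $2r-1$, the next one starts at height at most $2r-2$. That corner is therefore not $h_0$ or $e$, and it again ends at height at most $2r-1$. So a disc containing $\bar h_0$ or $\bar e$ contains neither $h_0$ nor $e$. By (5), none of these four types occurs.

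Now each corner rises by one and each traversal falls by at least one. So all corners start at the same height, and the table shows that the disc is pure. Hence
$$V-V_0\le E-nF.\tag{6}$$

**Step 4: the second count.** Assign new heights to the four kinds of circle:

- $0$ on positive powers of $t$;
- $1,\dots,2r+1$ along each copy of $w$;
- $2r+2,\dots,4r+2$ along each copy of $w^{-1}$;
- $4r+3$ on negative powers of $t$.

The two ends of an arc have different heights, so there are $E$ descending traversals.

A disc meeting more than one kind of circle contains a descending traversal. If a disc meets only one kind, then by (5) it has no corner $h_0,\bar h_0,e,\bar e$. All its corners rise, so again some traversal descends.

In a pure disc, every traversal between corners of the same type descends. If both types occur, so does a traversal from $\bar h_i$ to $h_i$. By the claim, a pure disc has at least $p$ descending traversals. Therefore
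$$V+(p-1)V_0\le E.\tag{7}$$

Adding $p-1$ times (6) to (7) gives $p(E-V)\ge(p-1)nF$. ∎

Now assume (H2) and return to $\Sigma$. Put $m=l_k$ and $A=A_1*\dots*A_{k-1}$. Nontrivial elements of $A$ have order at least $p$. Let $w\in A*\langle t\rangle$ be obtained from $W$ by substituting $t^{\sigma_k}$ for $f_k$. It has exponent sum $1$. It is not conjugate into $tA$, because $f_k$ occurs more than once.

Let $B$ be the number of type-$k$ vertices whose labels $f_k^{\pm1}$ have nonzero exponent sum. That sum is a multiple of $m$, so each such vertex has degree at least $m$. Remove a small disc around each of them from $\Sigma^\circ$. This gives a surface $S$ with $-\chi(S)=F+B-2$.

To define $\rho$, cut off each non-central corner of each face by a chord joining the two adjacent central corners. Label the chord by the corresponding letter of $w$. The chords divide the sphere into one region for each face and one for each non-central vertex. The face regions read $w^{\pm n}$, the $B$ chosen regions read nonzero powers of $t$, and all the others read $1$.

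The labels therefore define $\rho:\pi_1S\to A*\langle t\rangle$, lifting the homomorphism to $\Pi$. By Lemma 6(a), Proposition 9 applies. It gives
$$B\ge2+(n-1-n/p)F.\tag{8}$$

If $p=2$, put $B'=0$. If $p=3$, no letter has order two, and we let $B'$ be the number of winding vertices of type less than $k$. In that case (3) gives $B+B'\ge(n-1)F$. In both cases $m\ge p$, and (1) and (8) yield
$$\begin{aligned}
2F-4&\ge(m-2)B+(p-2)B'\\
&=(m-p)B+(p-2)(B+B')\\
&\ge\big[(m-p)(n-1-n/p)+(p-2)(n-1)\big]F\\
&=\Big[2+mn\Big(1-\frac1p-\frac1m-\frac1n\Big)\Big]F\ \ge\ 2F.
\end{aligned}$$
This contradiction shows that $X$ is contractible under (H2).

## 5. Proofs of Theorems 1 and 2

The cellular chain groups of $X$ include $C_2=\mathbb ZT/\mathbb ZT(W-1)$ and $C_1=\mathbb ZT^k$. The letter $x_i$ contributes $w_{i-1}(x_i-1)\mathbf e_{j_i}$ to the boundary of the basic 2-cell. That boundary is therefore $(N_WW_j(f_j-1))_j$. Since $H_2X=0$, for $u\in\mathbb ZT$ we have
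$$uN_WW_j(f_j-1)=0\text{ for all }j\quad\Longrightarrow\quad u\in\mathbb ZT(W-1).\tag{9}$$

Both complexes in Theorem 2 begin with the Fox complex of a presentation. They are thus exact in degrees zero and one, and $\operatorname{im}\delta_2$ is the relation module of $T$ [19]. For $G$ we use the relators $W^nf_j^{-l_j}$.

**Part (a) and Theorem 1.** Let $x$ be a group element of finite order, and let $N_x$ be the sum of its powers. Then the left annihilators of $x-1$ and $N_x$ are generated by $N_x$ and $x-1$ respectively. This gives exactness in degrees at least three.

Clearly $\delta_3\delta_2=0$. Suppose $(v_1,\dots,v_k,u)\delta_2=0$, that is, $v_jN_j+uN_WW_j=0$ for all $j$. Multiply on the right by $f_j-1$ and apply (9). We get $u\in\mathbb ZT(W-1)$. Then $v_jN_j=0$, so $v_j\in\mathbb ZT(f_j-1)$.

Thus $\ker\delta_2=\operatorname{im}\delta_3$, which proves (a). It also identifies the relation module with $\operatorname{coker}\delta_3$, which proves Theorem 1.

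**Part (b).** Let $\mathcal F$ be the free group on the $f_j$, and $\mathcal R=\ker(\mathcal F\to T)$. By the identity property, summing the augmentations gives a homomorphism $\phi:\mathcal R\to\mathbb Z$. It is invariant under conjugation by $\mathcal F$, and $\phi(f_j^{l_j})=\phi(W^n)=1$. So $\phi$ vanishes on $\ker(\mathcal F\to G)$, and $c$ has infinite order. Consequently $c-1$ and $W-1$ are not zero-divisors in $\mathbb ZG$.

Given $(u_1,\dots,u_k)\in\mathbb ZG^k$, put $u=\sum u_j$. The vector lies in $\ker d_2$ exactly when
$$uN_WW_j=u_jN_j\quad\text{for all }j.\tag{10}$$
For $u_j=W_j(f_j-1)$, Fox's fundamental formula gives $u=W-1$, and both sides equal $(c-1)W_j$. So $d_3d_2=0$.

Conversely, (10) implies
$$uN_WW_j(f_j-1)=u_j(c-1).$$
Reduce modulo $c-1$ and apply (9). As $c-1=N_W(W-1)$, we obtain $u=\theta(W-1)$ for some $\theta\in\mathbb ZG$. Substituting and cancelling $c-1$ gives $u_j=\theta W_j(f_j-1)$. So $\ker d_2=\operatorname{im}d_3$.

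Finally, if $\theta d_3=0$, then summing coordinates gives $\theta(W-1)=0$. Hence $\theta=0$.

**Part (c).** Apply the augmentation. For $T$, the odd differentials vanish, $\delta_2$ has rank $k$, and the higher even differentials become $\operatorname{diag}(l_1,\dots,l_k,n)$.

For $G$, the maps $d_1$ and $d_3$ vanish. The map $d_2$ becomes the matrix with rows $n(\sigma_1,\dots,\sigma_k)-l_j\mathbf e_j$. Its rank is at least $k-1$, and its determinant is
$$(-1)^kl_1\cdots l_k\Big(1-n\sum\sigma_j/l_j\Big).$$
This gives the homology. The universal coefficient theorem gives the cohomology.

**Part (d).** The assertions about $G$ follow from (b) and $H_3(G)\ne0$. The kernel of $T\to Q$ acts freely and cocompactly on the contractible 2-complex $X$. So it is torsion-free of cohomological dimension at most two. Equality holds because $H_2(T;\mathbb Q)\ne0$. Counting orbits of cells, weighted by the reciprocal orders of their stabilisers, gives $\chi(T)$. ∎

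## 6. Proof of Theorem 3

If a prime $q$ divides $n$ and every $l_j$, both resolutions have zero differentials with coefficients $\mathbb F_q$. Their ranks are then Betti numbers, so they are minimal, as observed for $T$ in [4].

Assume from now on that there is no such prime. We first find a complex representation $M$ of $T$, of finite dimension $d$, with
$$\sum_j\dim M^{f_j}+\dim M^W<d.\tag{11}$$
If $\sum1/l_j+1/n<1$, take the regular representation of $Q$.

Otherwise $k=2$. Each of (H1) and (H2) implies $1/l+1/m+1/n\le1$, so equality holds. Since the greatest common divisor is $1$, we have $\{l,m,n\}=\{2,3,6\}$. Equality under (H1) would force $l=m$. So (H2) holds with $l=p$, and $(l,m,n)$ is $(2,3,6)$, $(2,6,3)$ or $(3,6,2)$. It suffices to find a character $\psi:T\to\mathbb C^\times$ that is nontrivial on $f$, $g$ and $W$.

- If $l\nmid\sigma_1$, choose $\psi(f)$ and $\psi(g)$ of orders $l$ and $m$, with $\psi(f)^{\sigma_1}=e^{2\pi i/l}$ and $\psi(g)^{\sigma_2}=e^{2\pi i/m}$. Then $\psi(W)=e^{-2\pi i/n}$.
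- If $l\mid\sigma_1$, choose $\psi(f)$ of order $l$ and $\psi(g)$ of order $\gcd(m,n)>1$. Then $\psi(W)=\psi(g)^{\pm1}$.

This establishes (11).

Now take any free resolution over $\mathbb ZT$ with finite ranks $r_i$. Put $\chi_i=r_i-r_{i-1}+\dots\pm r_0$, so that $r_i=\chi_i+\chi_{i-1}$. For any $d$-dimensional representation $M$, put $b_i=\dim H_i(T;M)$. Tensoring the resolution with $M$ gives the Morse inequalities, as used by Swan [21]:
$$d\chi_i\ge b_i-b_{i-1}+\dots\pm b_0.\tag{12}$$
With trivial coefficients, Theorem 2(c) gives $\chi_0\ge1$, and $\chi_i\ge2$ for even $i\ge2$.

Next take $M$ as in (11). The complex $C_*(X;\mathbb C)$ is a projective resolution over $\mathbb CT$, since the stabilisers are finite. So $b_i=0$ for $i>2$, and
$$b_0-b_1+b_2=(1-k)d+\sum_j\dim M^{f_j}+\dim M^W<(2-k)d.$$
By (12), $\chi_i>k-2$ for every odd $i$. Since $\chi_i$ is an integer, $\chi_i\ge k-1$. Thus $r_0\ge1$, $r_1\ge k$, and $r_i\ge k+1$ for all $i\ge2$.

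For a resolution over $\mathbb ZG$, use the same $M$. We have $H_0(G;M)=H_0(T;M)$, and $H_1(G;M)$ maps onto $H_1(T;M)$. So again $\chi_1\ge k-1$. Trivial coefficients give $\chi_0\ge1$ and $\chi_2\ge1$, since the first and second Betti numbers of $G$ agree. Hence $r_0\ge1$ and $r_1,r_2\ge k$. Finally, $r_3\ge1$ because $H_3(G)\ne0$. ∎

## 7. Proofs of Corollary 4 and Proposition 5

*Proof of Corollary 4.* Case (i) is (H1). In case (ii) we may assume $l\le m$, so $m\ge3$. Then $\sigma_2=\pm1$ shows that $W$ is not a proper power in $\Pi$. If $l\ge4$, then (H1) holds. If $l\in\{2,3\}$, then (H2) holds with $p=l$. ∎

Every group treated in [4] satisfies (i) or (ii). For odd $s$, both exponent sums of a Farey word are $\pm1$ [4, §2.1]. For even $s$, the integer $r$ is a unit modulo $2s$, so the function $(-1)^{\lfloor ir/s\rfloor}$ has no nonzero period in $\mathbb Z/2s$. As $l,m\ge3$ in this case, the word is not a proper power.

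*Proof of Proposition 5.* If $2/p+1/n\le1$, every $W$ satisfies (H1).

For the failures, suppose that $W=xy$ in $G$, where
$$x^a=c,\qquad y^b=c^{\pm1},\qquad a,b\ge2,\qquad 1/a+1/b+1/n>1.$$
We claim that $c$ has finite order. The group $\langle x,y\rangle/\langle c\rangle$ is a quotient of a finite triangle group. If $c$ had infinite order, transfer to the central subgroup $\langle c\rangle$ would give, after scaling, a homomorphism $\langle x,y\rangle\to\mathbb Q$ with $c\mapsto1$. Then $1/a\pm1/b=1/n$. So $1/a+1/b+1/n$ would equal $2/n$ or $2/a$, a contradiction.

Thus the conclusion of Theorem 2(b) fails for such a word. The identity property fails too, since it implies that $c$ has infinite order.

Now let $2/p+1/n>1$, and say $p\mid l_1$. Put $x=f_1^{l_1/p}$. If $p=l_2=2$, take $y=f_2$. Otherwise take $y=f_2x^{-1}f_2^{-1}$. In either case $W=xy$ is not a proper power in $\Pi$, and the claim applies with $a=b=p$.

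For the last assertion, take $x=f$ and $y=(gf)g(gf)^{-1}$. ∎

## References

Standard facts on free products and HNN extensions may be found in [17].

1. G. Baumslag, J. Morgan, P. Shalen, *Generalized triangle groups*, Math. Proc. Cambridge Philos. Soc. 102 (1987), 25–31.
2. S. D. Brodskiĭ, *Equations over groups and groups with one defining relation*, Siberian Math. J. 25 (1984), 235–251.
3. R. G. Burns, V. W. D. Hale, *A note on group rings of certain torsion-free groups*, Canad. Math. Bull. 15 (1972), 441–445.
4. S. P. Carroll, T. Csizmadia, J. Schillewaert, *Resolutions of orbifold generalised triangle groups*, arXiv:2610.20932.
5. L. Chen, *The Kervaire conjecture and the minimal complexity of surfaces*, arXiv:2302.09811.
6. L. Chen, Y. Lodha, *The Wiegold problem and free products of left-orderable groups*, arXiv:2510.26073.
7. I. Chinyere, *Structure of words with short 2-length in a free product of groups*, J. Algebra 519 (2019), 312–324.
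8. I. Chinyere, J. Howie, *On one-relator products induced by generalised triangle groups*, arXiv:1505.06094.
9. A. J. Duncan, J. Howie, *The genus problem for one-relator products of locally indicable groups*, Math. Z. 208 (1991), 225–237.
10. A. J. Duncan, J. Howie, *Weinbaum's conjecture on unique subwords of nonperiodic words*, Proc. Amer. Math. Soc. 115 (1992), 947–954.
11. G. Ellis, G. Williams, *On the cohomology of generalized triangle groups*, Comment. Math. Helv. 80 (2005), 571–591.
12. B. Fine, J. Howie, G. Rosenberger, *One-relator quotients and free products of cyclics*, Proc. Amer. Math. Soc. 102 (1988), 249–254.
13. A. González, T. Mittal, A. Wood, *One-relator products of left-orderable groups*, arXiv:2611.33084.
14. J. Howie, *On locally indicable groups*, Math. Z. 180 (1982), 445–461.
15. J. Howie, *The quotient of a free product of groups by a single high-powered relator*, I and II, Proc. London Math. Soc. 59 (1989), 507–540, and 61 (1990), 33–62.
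16. A. A. Klyachko, *A funny property of sphere and equations over groups*, Comm. Algebra 21 (1993), 2555–2575.
17. R. C. Lyndon, P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.
18. L. Louder, H. Wilton, *Stackings and the W-cycles conjecture*, Canad. Math. Bull. 60 (2017), 604–612.
19. R. C. Lyndon, *Cohomology theory of groups with a single defining relation*, Ann. of Math. 52 (1950), 650–665.
20. R. Strebel, *On quotients of groups having finite homological type*, Arch. Math. 41 (1983), 419–426.
21. R. G. Swan, *Minimal resolutions for finite groups*, Topology 4 (1965), 193–208.
22. C. M. Weinbaum, *On relators and diagrams for groups with one defining relation*, Illinois J. Math. 16 (1972), 308–322.
23. G. Williams, *Euler characteristics for one-relator products of groups*, Bull. London Math. Soc. 39 (2007), 641–652.
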